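\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent{\it #1.}}

\title[Sprays in shear-thinning fluids]{Sprays in shear-thinning fluids: sharp relaxation of weak solutions without a density assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kinetic-fluid model, power-law fluid, weak solutions, monokinetic limit, dispersion.}

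\begin{document}

\begin{abstract}
We consider the Vlasov equation coupled by drag to an incompressible power-law fluid on $\T^3$, with exponent $\frac{15}{11}<p<2$. Velocity alignment was known only for regular solutions whose particle density is assumed to remain bounded for all time. We prove it for every Leray weak solution with small energy, and for arbitrary energy when the spray is dilute, with no assumption of regularity or of bounded density. The modulated energy is asymptotic to a positive multiple of $e^{-2t}$, the density converges in $L^{5/3}$, and the rescaled distribution converges strongly to a rearrangement of its initial value. For arbitrary data we prove that the energy either decays at this rate or stays above a strictly slower exponential. The proofs use the fluid equation only through its energy and momentum balances. In that generality the smallness condition has the optimal exponent when $p\le\frac{15}8$.
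\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Particles suspended in a viscous fluid exchange momentum with it by friction, and one expects both phases eventually to move with a single velocity. We examine this expectation for the system
\begin{equation}\label{main}
\begin{aligned}
&\pa_tf+v\cdot\nabla_xf+\nabla_v\cdot((u-v)f)=0,\qquad (x,v)\in\T^3\times\R^3,\quad t>0,\\
&\pa_tu+\dv(u\otimes u)+\nabla\pi-\dv\tau(Du)=\int_{\R^3}(v-u)f\,dv,\\
&\dv u=0,
\end{aligned}
\end{equation}
with initial data $(f_0,u_0)$ and $\T^3=\R^3/\mathbb Z^3$. The unknowns are the particle distribution $f$, the fluid velocity $u$ and the pressure $\pi$. We write $Du$ for the symmetric gradient and $\rho=\int f\,dv$ for the particle density. The stress is
\[
\tau(Du)=\mu|Du|^{p-2}Du,\qquad \mu>0,
\]
and we are concerned with the shear-thinning case $p<2$.

For Newtonian fluids, Choi and Kwon \cite{CK} showed that a modulated energy decays exponentially as long as $\rho$ stays bounded. Han-Kwan, Moussa and Moyano \cite{HMM} removed this condition near equilibrium. They use parabolic regularity to bound $\int^\infty\|\nabla u\|_{L^\infty}dt$, and then bound $\rho$ along the characteristics. Later results treat the whole space \cite{Han,Dan}, inhomogeneous fluids \cite{SY} and multiphase formulations \cite{BEH}. In two dimensions, Danchin and Shou \cite{DS} obtained algebraic decay for large data, and exponential decay when $f_0$ is small.

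For non-Newtonian fluids, existence and flocking results can be found in \cite{HKKP,MPP,Woz}. Jung and Kim \cite{JK} recently proved relaxation of small smooth solutions of the pressureless model when the viscosity is smooth and bounded below. The closest work to ours is that of Choi, Jung and Wr\'oblewska-Kami\'nska \cite{CJW} on \eqref{main}. They construct weak solutions for $p>\frac85$. For $\frac65\le p<2$ they prove exponential decay, at an unspecified rate, for regular solutions which satisfy
\begin{equation}\label{cond}
\rho\in L^\infty(0,\infty;L^{\frac6{5p-6}}(\T^3)).
\end{equation}
Neither the regularity nor \eqref{cond} is established for the solutions they construct.

Our aim is a relaxation theorem for weak solutions whose hypotheses concern only the data. There are two obstacles. First, friction contracts phase space, so that $\|f(t)\|_{L^\infty}=e^{3t}\|f_0\|_{L^\infty}$. A concentrated cluster of particles can carry a little fluid along with it and feel almost no drag, so concentration has to be excluded. Second, the Lipschitz bound which excludes it in \cite{HMM} is unavailable for weak solutions of a three-dimensional power-law system.

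We use no regularity of $u$ beyond the energy class. Decay of the energy at the exact rate $e^{-2t}$ compensates the growth $e^{3t}$ and bounds $\rho$ in $L^{5/3}$. Any loss in the exponent would break this bootstrap. For $p<2$, however, a slowly moving fluid is very stiff, and the losses on successive time intervals turn out to be summable. The remaining danger comes from fast particles located where the fluid is also fast. We control them by a dispersive estimate for sets that move arbitrarily in time.

\subsection{Definition of weak solutions and main results}

Throughout, the data satisfy
\begin{equation}\label{data}
0\le f_0\in L^\infty,\quad f_0\not\equiv0,\quad (1+|v|^2)f_0\in L^1,\quad u_0\in L^2,\quad\dv u_0=0.
\end{equation}
Unless a domain is indicated, $\int$ and $\iint$ denote integrals over $\T^3$ and $\T^3\times\R^3$, and $\|\cdot\|_r$ is the norm of $L^r(\T^3)$. Set
\[
M:=\iint f_0,\qquad N_0:=\|f_0\|_{L^\infty},\qquad v^\infty:=\frac1{1+M}\Big(\iint vf_0+\int u_0\Big).
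\]
The modulated energy and the dissipation are
\[
\E:=\frac12\iint|v-v^\infty|^2f+\frac12\int|u-v^\infty|^2,\qquad
\D:=\mu\int|Du|^p+\iint|u-v|^2f,
\]
and $\E_0$ is the modulated energy of the data. When $M=1$, conservation of momentum shows that $\E$ is the functional used in \cite{CJW}.

\begin{definition}\label{def}
A pair $(f,u)$ with $f\ge0$ and $\dv u=0$ is \emph{admissible} if:
\begin{enumerate}
\item for every $T$, $f\in L^\infty(0,T;L^\infty)$, $(1+|v|^2)f\in L^\infty(0,T;L^1)$ and $u\in L^\infty(0,T;L^2)\cap L^p(0,T;W^{1,p})$;
\item the kinetic equation holds in distributions, with initial value $f_0$;
\item $\iint vf+\int u=(1+M)v^\infty$ for almost every $t$;
\item after a modification on a null set of times, $\E(0)=\E_0$ and
\begin{equation}\label{en}
\E(t)+\int_s^t\D\le\E(s)\qquad\text{for all }0\le s\le t.
\end{equation}
\end{enumerate}
It is a \emph{Leray solution} if, in addition, the fluid equation with initial value $u_0$ holds against all divergence-free test functions in $C_c^\infty([0,\infty)\times\T^3)$.
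\end{definition}

Condition (4) is the usual strong energy inequality. The construction in \cite{CJW} states an energy inequality only from time zero, so we first make sure that Leray solutions exist.

\begin{theorem}[Global existence]\label{T1}
Let $\frac{15}{11}<p<2$. For all data satisfying \eqref{data}, system \eqref{main} has a Leray solution on $[0,\infty)$.
\end{theorem}

Our main result is the next one. It involves the exponent
\[
b:=\min\Big\{\frac53,\ \frac5p-1\Big\},
\]
which satisfies $b>\frac32$ exactly when $p<2$.

\begin{theorem}[Large-time behavior]\label{T2}
Let $\frac{15}{11}<p<2$. There are constants $C_*,C$, depending only on $p$ and $\mu$, with the following property. Suppose that
\begin{equation}\label{small}
\Gamma_0N_0\E_0^{\,b}\le1,\qquad\text{where}\quad\Gamma_0:=\exp\big(C_*(1+\E_0^{1-p/2})\big).
\end{equation}
Then every admissible pair, and in particular every Leray solution, satisfies the following.
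\begin{enumerate}
\item[(i)] For all $t\ge0$,
\[
C^{-1}M^{5/3}N_0^{-2/3}e^{-2t}\le\E(t)\le\Gamma_0\E_0e^{-2t},\qquad
\|\rho(t)\|_{5/3}\le CN_0^{2/5}(\Gamma_0\E_0)^{3/5}.
\]
\item[(ii)] There is a function $g_\infty(x,\xi)$, equimeasurable with $f_0$, such that as $t\to\infty$
\[
e^{-3t}f(t,x+tv^\infty,v^\infty+e^{-t}\xi)\to g_\infty(x,\xi)\quad\text{in }L^1\big((1+|\xi|^2)\,dxd\xi\big).
\]
Moreover,
\[
\rho(t,\cdot+tv^\infty)\to\int_{\R^3}g_\infty\,d\xi\quad\text{in }L^{5/3}(\T^3),\qquad
e^{2t}\E(t)\to\frac12\iint|\xi|^2g_\infty>0.
\]
The fluid relaxes faster than the particles: $e^{(1+\delta)t}\|u(t)-v^\infty\|_2$ is essentially bounded for some $\delta>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For given $N_0$, condition \eqref{small} holds when the energy is small. For given $\E_0$, however large, it holds when $N_0$ is small. No separate condition is placed on the mass, on higher moments of $f_0$, or on derivatives of $u_0$. The range of $p$ contains all the shear-thinning exponents for which solutions are constructed in \cite{CJW}.
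\end{remark}

\begin{remark}
Admissibility depends on the stress only through a lower bound for the dissipation. For instance, the Bingham dissipation $\tau_0|Du|+\nu|Du|^2$ dominates a multiple of $|Du|^{15/8}$. Hence Theorem \ref{T2} also applies to any solution of the Vlasov--Bingham system which conserves momentum and obeys the strong energy inequality.
\end{remark}

For data of arbitrary size there is a gap in the possible decay rates. We also sharpen the conditional theorem of \cite{CJW}, under an assumption weaker than \eqref{cond}.

\begin{theorem}[Arbitrary data]\label{T3}
Let $\frac{15}{11}<p<2$. There is $c=c(p,\mu)>0$ such that every admissible pair satisfies exactly one of the following:
\begin{enumerate}
\item[(A)] $e^{2t}\E(t)$ and $\|\rho(t)\|_{5/3}$ are bounded, and all the conclusions of Theorem \ref{T2}(ii) hold;
\item[(B)] $\E(t)\ge c\min\{1,N_0^{-1/b}e^{-3t/b}\}$ for all $t\ge0$.
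\end{enumerate}
If $\rho\in L^\infty(0,\infty;L^{3p/(5p-6)})$, then {\rm(A)} holds. For $p\ge\frac{15}8$ this condition is equivalent to {\rm(A)}.
\end{theorem}

Finally, among admissible pairs a smallness condition is necessary.

\begin{theorem}[Optimality]\label{T4}
Let $1<p<2$. There are a constant $C$ and smooth admissible pairs, with compactly supported $f_0$ and arbitrarily small $\E_0$, such that
\[
N_0\E_0^{5/3}\le C\qquad\text{and}\qquad\inf_{t\ge0}\E(t)\ge\E_0/C.
\]
\end{theorem}

\begin{remark}
Thus for $p\le\frac{15}8$ the exponent $b=\frac53$ in Theorem \ref{T2} cannot be increased. The pairs of Theorem \ref{T4} are not claimed to solve the unforced fluid equation. We do not decide whether {\rm(B)} can occur for a Leray solution with large data. Theorem \ref{T4} shows that the kinetic equation and the two balance laws are not enough to exclude it.
\end{remark}

\subsection{Outline of the paper}
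Section \ref{S2} contains the estimates for the kinetic equation, including the dispersive estimate. Theorem \ref{T1} is proved in Section \ref{S3}, with the identification of the stress deferred to Appendix \ref{app}. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S4}, which is independent of Section \ref{S3}. Section \ref{S5} proves Theorem \ref{T4}.

Replacing $(f,u)$ by $f(t,x+tv^\infty,v+v^\infty)$ and $u(t,x+tv^\infty)-v^\infty$, we assume from now on that $v^\infty=0$. We write
\[
u_c:=\int u,\qquad w:=u-u_c,\qquad q:=\frac{3p}{3-p}.
\]
The assumption $p>\frac{15}{11}$ means $q>\frac52$. The Sobolev and Korn inequalities give $\|w\|_q\le C\|\nabla w\|_p\le C\|Du\|_p$. Unless stated otherwise, the constants $c,C>0$ and $A\ge2$ depend only on $p$ and $\mu$.

\section{Estimates for the kinetic equation}\label{S2}

\subsection{Transport properties}
We begin with a consequence of the DiPerna--Lions theory.

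\begin{lemma}\label{LDL}
Let $F\in L^1(0,S;W^{1,1}(\T^3))$, and let $0\le g\in L^\infty(0,S;L^1\cap L^\infty)$ solve
\begin{equation}\label{geq}
\pa_\sigma g+\xi\cdot\nabla_xg+F\cdot\nabla_\xi g=0,\qquad g(0)=g_0,
\end{equation}
in distributions. If $g|F|$ is integrable, then $g\in C([0,S];L^1)$, and $g(\sigma)$ is equimeasurable with $g_0$ for every $\sigma\in[0,S]$.
\end{lemma}

\begin{proof}
By the equation, $g$ has a representative which is weakly continuous in $L^2$ on the closed interval. The field $(\xi,F)$ is divergence-free and lies in $L^1(0,S;W^{1,1}_{loc})$. By the commutator lemma \cite[Lemma II.1]{DL}, the mollifications of $g$ in $(x,\xi)$ solve \eqref{geq} up to an error which tends to zero in $L^1(0,S;L^1_{loc})$. Hence, for $\beta\in C^1$ with $\beta(0)=0$, the function $\beta(g)$ satisfies the weak form of \eqref{geq} between any two times of $[0,S]$.

Test with a cutoff $\chi(\xi/R)$. The flux is at most $CR^{-1}\|gF\|_{L^1}$, so $\iint\beta(g(\sigma))=\iint\beta(g_0)$ for every $\sigma$. This gives equimeasurability. Conservation of the $L^2$ norm then gives continuity in $L^2$, and conservation of mass gives continuity in $L^1$.
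\end{proof}

If $f$ solves the kinetic equation, then
\begin{equation}\label{resc}
g:=e^{-3t}f(t,x,e^{-t}\xi),\qquad\sigma:=1-e^{-t},\qquad F:=e^{2t}u
\end{equation}
solve \eqref{geq}. Suppose that (1) and (2) of Definition \ref{def} hold and that $\D$ is locally integrable. Since $|u|\le|v|+|u-v|$, the lemma applies for every $S<1$. Therefore $f\in C([0,\infty);L^1)$ and
\begin{equation}\label{Linf}
\iint f(t)=M,\qquad\|f(t)\|_{L^\infty}=N_0e^{3t}.
\end{equation}
A cutoff in $v$ and dominated convergence give
\begin{equation}\label{mom}
\iint\Phi(v)f(t)-\iint\Phi(v)f(s)=\int_s^t\iint(u-v)\cdot\nabla\Phi\,f
\end{equation}
for all $\Phi\in C^1$ with $|\nabla\Phi|\le C(1+|v|)$. We shall also use the standard interpolation inequality
\begin{equation}\label{interp}
\int_{\R^3}|h|\,dv\le C\|h\|_{L^\infty}^{2/5}\Big(\int_{\R^3}|v|^2|h|\,dv\Big)^{3/5}.
\end{equation}
For an admissible pair, $\iint|v|^2f$ is continuous by \eqref{mom} and $\E$ is nonincreasing, so $\iint|v|^2f\le2\E$ at every time. Consequently
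\begin{equation}\label{rho}
M^{5/3}\le\|\rho(t)\|_{5/3}^{5/3}\le CN_0^{2/3}e^{2t}\E(t),\qquad t\ge0.
\end{equation}

\subsection{Level sets of the fluid velocity}
We cover the set where the fluid is fast by cubes, with a bound at each scale. A dyadic number is one of the form $2^{-k}$ with $k\ge1$.

\begin{lemma}\label{Lcov}
There is $K=K(p)$ with the following property. Let $\int w=0$, $\|\nabla w\|_p\le W$ and $\ell>0$, and put $R:=(KW/\ell)^{q/3}$. Then, up to a null set,
\[
\{|w|>\ell\}\subset\bigcup_{r\le R,\ r\ \mathrm{dyadic}}\Omega_r,\qquad|\Omega_r|\le CR^2r,
\]
where $\Omega_r$ is a union of dyadic cubes of side $r$ which depends measurably on $w$.
\end{lemma}

\begin{proof}
Let $P_rw$ be obtained by averaging $w$ over the dyadic cubes of side $r$, and put $d_r:=P_rw-P_{2r}w$. Since $P_1w=0$, we have $w=\sum_rd_r$ almost everywhere. Poincar\'e's inequality gives $\|d_r\|_p\le CrW$. As $d_r$ is constant on cubes of side $r$, this implies $\|d_r\|_\infty\le Cr^{1-3/p}W$. For large $K$,
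\[
\sum_{r>R}\|d_r\|_\infty\le CR^{1-3/p}W=C\ell/K\le\ell/2.
\]
For $r\le R$ set $\ell_r:=c\ell(r/R)^{1-1/p}$, with $c$ so small that $\sum_{r\le R}\ell_r\le\ell/2$. The sets $\Omega_r:=\{|d_r|>\ell_r\}$ then cover $\{|w|>\ell\}$. By Chebyshev's inequality,
\[
|\Omega_r|\le C(W/\ell)^pR^{p-1}r\le CR^2r.\qedhere
\]
\end{proof}

\subsection{Fast particles in moving sets}
In this subsection $(f,u)$ is admissible, $I=[t_0,t_0+1]$, and $N,E$ are numbers such that
\begin{equation}\label{H}
f\le N\ \text{ and }\ \iint|v|^2f\le2E\ \text{ on }I,\qquad\int_I\iint|u-v|^2f\le E.
\end{equation}

For a set of volume $\omega$, the bound $f\le N$ controls the mass of particles of speed $\lambda$ in that set by a quantity linear in $\omega$. The next lemma gives a bound quadratic in $\omega$, up to a small fraction of the energy. The reason is that a particle which spends a positive fraction of its time in the set lies in it at two separated times, and these two positions nearly determine its trajectory. The change of variables involved is the classical one behind kinetic dispersion \cite{BD,CP}, and the counting resembles the bush argument for Kakeya sets \cite{Bou}.

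\begin{lemma}\label{Ldisp}
Assume \eqref{H}. Let $\Omega(t)$, $t\in I$, be a measurable family of unions of dyadic cubes of side $r$, with $|\Omega(t)|\le\omega$. Then for all $\lambda>0$ and $\theta\in(0,\frac12)$,
\[
\int_I\iint_{\Omega(t)\times\{\lambda\le|v|\le2\lambda\}}|v|^2f
\le C\theta E+C\theta^{-8}N\omega^2\lambda^2\Big(1+\lambda^3+(\lambda/r)^{3/2}\Big).
\]
\end{lemma}

\begin{proof}
Let $\varphi(t,x):=(1-\operatorname{dist}(x,\Omega(t))/r)_+$, with $\varphi(t)=0$ if $\Omega(t)$ is empty or $t\notin I$. Then $\varphi(t)$ is $r^{-1}$-Lipschitz and $\int\varphi(t)\le27\omega$. Choose a smooth $0\le\chi(v)\le1$, equal to $1$ for $\lambda\le|v|\le2\lambda$ and supported in $\lambda/2\le|v|\le3\lambda$, with $|\nabla\chi|\le C/\lambda$. Set
\[
J(t):=\iint\varphi(t,x)\chi(v)f(t),\qquad\alpha(t):=\iint_{|v|\ge\lambda/2}|u-v|f,\qquad h:=\theta\min\{1,(r/\lambda)^{1/2}\}.
\]
It suffices to bound $4\lambda^2\int_IJ$. By \eqref{H} and the Cauchy--Schwarz inequality,
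\begin{equation}\label{mass}
\iint_{|v|\ge\lambda/2}f\le\frac{8E}{\lambda^2},\qquad\int_I\alpha\le\frac{3E}\lambda.
\end{equation}

\step{Step 1: Comparison with free transport}
Fix $t\in[t_0+h,t_0+1]$. For $s\in[t-h,t]$ let
\[
\psi(s,x,v):=\varphi(t,x+(t-s)v)\chi(v).
\]
Then $(\pa_s+v\cdot\nabla_x)\psi=0$ and $|\nabla_v\psi|\le C(h/r+1/\lambda)\one_{|v|\ge\lambda/2}$. Test the kinetic equation with $\psi$, which is justified by mollifying $\varphi(t,\cdot)$. Since $t$ is fixed, no regularity of $\varphi$ in time is needed. We obtain
\[
J(t)\le\iint\psi(s)f(s)+C\Big(\frac hr+\frac1\lambda\Big)\int_{t-h}^t\alpha.
\]
Average over $s\in[t-h,t]$ and integrate in $t$. By \eqref{mass}, the last term and the omitted interval $[t_0,t_0+h]$ together contribute at most $C(h^2\lambda/r+h)E/\lambda^2\le C\theta E/\lambda^2$. Thus
\[
\int_IJ\le\frac{C\theta E}{\lambda^2}+\int_I\iint X\chi f,\qquad
X(s,x,v):=\frac1h\int_0^h\varphi(s+a,x+av)\,da\in[0,1].
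\]
Using \eqref{mass} where $X\le\theta$, and $f\le N$ elsewhere, we find
\begin{equation}\label{J}
\int_IJ\le\frac{C\theta E}{\lambda^2}+N\sup_{s\in I}\big|\{(x,v):|v|\le3\lambda,\ X(s,x,v)>\theta\}\big|.
\end{equation}

\step{Step 2: Counting the lines}
Fix $s$ and define
\[
H(x,v):=\frac1{h^2}\int_0^h\!\!\int_0^h\one_{|a-a'|>\theta h/4}\,\varphi(s+a,x+av)\,\varphi(s+a',x+a'v)\,da\,da'.
\]
Then $X^2\le H+\frac\theta2X$, so $H\ge\theta^2/2$ wherever $X>\theta$. Put $d=|a-a'|$. A ball of radius $3\lambda d$ is covered by at most $(1+6\lambda d)^3$ periodicity cells. Hence, for each $y\in\T^3$,
\[
\int_{|v|\le3\lambda}\varphi(s+a',y+(a'-a)v)\,dv\le27\omega\,d^{-3}(1+6\lambda d)^3.
\]
The substitution $y=x+av$ now gives
\[
\iint_{|v|\le3\lambda}H\le C\omega^2\big((\theta h)^{-3}+\lambda^3\big)\le C\theta^{-6}\omega^2\big(1+\lambda^3+(\lambda/r)^{3/2}\big).
\]
Chebyshev's inequality and \eqref{J} finish the proof.
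\end{proof}

Summing over speeds and scales gives our main kinetic estimate.

\begin{proposition}\label{Pfast}
Assume \eqref{H}. Let $G\subset I$ be a measurable set on which $\|\nabla w(t)\|_p\le W$. Then for all $\Lambda>0$ and $\eta\in(0,\frac14]$,
\begin{equation}\label{fast}
\int_G\iint_{|v|>\Lambda,\ |w|>\eta|v|}|v|^2f
\le C\eta E+C\eta^{-A}N\Big(W^{2q}\big(\Lambda^{2-2q}+\Lambda^{5-2q}\big)+W^{\frac{3q}2}\Lambda^{\frac{7-3q}2}\Big).
\end{equation}
All three exponents of $\Lambda$ are negative, because $q>\frac52$.
\end{proposition}

\begin{proof}
For $k\ge0$ let $\lambda_k:=2^k\Lambda$ and $R_k:=(KW/(\eta\lambda_k))^{q/3}$. For $t\in G$, Lemma \ref{Lcov} covers $\{|w(t)|>\eta\lambda_k\}$ by sets $\Omega_{k,r}(t)$, $r\le R_k$, of measure at most $CR_k^2r$. Take these sets empty for $t\notin G$. Apply Lemma \ref{Ldisp} to each family, with
\[
\lambda=\lambda_k,\qquad\theta=\theta_{k,r}:=\eta\,(2^{-k}r/R_k)^\e,
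\]
where $\e=\e(p)>0$ is small. Since $\sum_{k,r}\theta_{k,r}\le C\eta$, the first terms add up to at most $C\eta E$. The second term for the pair $(k,r)$ is at most
\[
C\eta^{-8}2^{8\e k}(r/R_k)^{\frac12-8\e}N\Big(R_k^6(\lambda_k^2+\lambda_k^5)+R_k^{9/2}\lambda_k^{7/2}\Big).
\]
For $\e<\frac1{16}$ this is summable over $r\le R_k$. The last bracket is at most $C\eta^{-2q}2^{-k\kappa}$ times the bracket in \eqref{fast}, where $\kappa:=\min\{2q-5,\frac{3q-7}2\}>0$. The sum over $k$ therefore converges if also $8\e<\kappa$.
\end{proof}

\section{Global-in-time existence of Leray solutions}\label{S3}

The construction follows established lines, using the Lipschitz truncation method of \cite{DRW,BDS}. The additional point is that no kinetic energy may escape to large velocities in the limit, since otherwise \eqref{en} could fail for $s>0$. Proposition \ref{Pfast} rules this out.

\subsection{Compactness of the drag force}

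\begin{lemma}\label{Lcomp}
Let $f^m\ge0$ solve the kinetic equation on $(0,T)$ with fluid velocity $u^m$ and initial value $f_0^m$, where $f_0^m\to f_0$ in $L^1$. Assume that $u^m\to u$ in $L^2((0,T)\times\T^3)$ and that
\[
\|f^m\|_{L^\infty}+\sup_t\iint(1+|v|^2)f^m+\int_0^T\iint|u^m-v|^2f^m
\]
is bounded. Then, along a subsequence, $f^m(t)\rightharpoonup f(t)$ weakly-$*$ for every $t$, and $f$ solves the kinetic equation with velocity $u$. The drag dissipation on any time interval is lower semicontinuous. The forces $\mathcal F^m:=\int(v-u^m)f^m\,dv$ are bounded in $L^2(0,T;L^{5/4})$, and they converge to $\mathcal F:=\int(v-u)f\,dv$ in $L^2(0,T;W^{-1,\sigma})$ for $1<\sigma<\frac32$.
\end{lemma}

\begin{proof}
The equation makes $t\mapsto\iint\phi f^m$ equicontinuous for each test function $\phi$, which gives the convergence of $f^m(t)$. We pass to the limit in the equation by the strong convergence of $u^m$. Let $\chi_R(v)$ be a cutoff equal to $1$ on $|v|\le R$. Lower semicontinuity follows by passing to the limit with the weights $\chi_R\min\{|u^m-v|^2,R\}$ and then letting $R\to\infty$.

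The bound on the forces follows from \eqref{interp} and
\[
|\mathcal F^m|^2\le\rho^m\int|u^m-v|^2f^m\,dv.
\]
By the same Cauchy--Schwarz inequality, the velocities $|v|>R$ contribute $O(1/R)$ to $\mathcal F^m$ and $\mathcal F$ in $L^2(0,T;L^1)$, a space which embeds in $L^2(0,T;W^{-1,\sigma})$. In the truncated force $\int\chi_R(v-u^m)f^m\,dv$ we may replace $u^m$ by $u$, with an error that tends to zero in $L^2$. The resulting functions converge weakly in $L^2(\T^3)$ for almost every $t$, hence strongly in $W^{-1,\sigma}$. Dominated convergence in time concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
We work on $(0,T)$ with $T$ an integer. A diagonal argument gives the result on $(0,\infty)$.

\step{Step 1: The regularized system}
Replace $\tau$ by $\tau_\e(D):=\tau(D)+\e|D|^2D$. Project the fluid equation onto the divergence-free trigonometric polynomials of degree at most $n$, constants included. Approximate $f_0$ in $L^1((1+|v|^2)\,dxdv)$ by smooth compactly supported functions with values in $[0,N_0]$. The method of characteristics and the contraction principle give a local solution $(f^n,u^n)$. It is global, because the energy identity bounds $u^n$ in a finite-dimensional space.

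The energy identity bounds $u^n$ in $L^\infty L^2\cap L^4W^{1,4}$ uniformly in $n$. As above, it also bounds $\mathcal F^n$ in $L^2L^{5/4}$. By the Aubin--Lions lemma, a subsequence of $u^n$ converges to some $u^\e$ in $L^4(0,T;C(\T^3))$. Lemma \ref{Lcomp} gives a limit $f^\e$, and $\int_0^t\int\mathcal F^n\cdot u^n$ converges to $\int_0^t\int\mathcal F^\e\cdot u^\e$.

In the limit equation, $\pa_tu^\e$ belongs to the dual of the divergence-free subspace of $L^4W^{1,4}$. Thus $u^\e$ is an admissible test function, and Minty's argument identifies the limit stress as $\tau_\e(Du^\e)$. Test the fluid equation with constants and with $u^\e$, and add \eqref{mom} with $\Phi=v$ and $\Phi=|v|^2/2$. This gives conservation of momentum and the energy equality. In particular $(f^\e,u^\e)$ is an admissible pair, and $\e\int_0^T\|Du^\e\|_4^4\le\E_0$.

\step{Step 2: The limit $\e\to0$}
The velocities are bounded in $L^\infty L^2\cap L^pW^{1,p}$, hence in $L^{5p/3}_{t,x}$, and $5p/3>2$. By the equation and the Aubin--Lions lemma, a subsequence satisfies $u^\e\to u$ in $L^r_{t,x}$ for $r<5p/3$, and $u^\e(t)\to u(t)$ in $L^2$ for almost every $t$. Lemma \ref{Lcomp} applies again. The extra stress $\e|Du^\e|^2Du^\e$ tends to zero in $L^{4/3}_{t,x}$, and Appendix \ref{app} shows that $\tau(Du^\e)\rightharpoonup\tau(Du)$. Hence $(f,u)$ solves \eqref{main} and satisfies (1)--(3) of Definition \ref{def}.

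\step{Step 3: The strong energy inequality}
Let $\Phi_\Lambda(v):=(|v|-\Lambda)_+^2$. Since $(u^\e-v)\cdot v\le0$ where $|u^\e|\le|v|$, identity \eqref{mom} yields
\begin{equation}\label{tail}
\sup_{t\le T}\iint\Phi_\Lambda f^\e\le\iint\Phi_\Lambda f_0+2\E_0^{1/2}\Big(\int_0^T\iint_{|u^\e|>|v|>\Lambda}|v|^2f^\e\Big)^{1/2}.
\end{equation}
We have $|u^\e_c|^2\le2\E_0$. So for large $\Lambda$, the inequality $|w^\e|>|v|/2$ holds on the last domain of integration.

On each unit interval apply Proposition \ref{Pfast} with $E=\E_0$, $N=N_0e^{3T}$ and $G=\{\mu\|Du^\e\|_p^p\le\E_0/\eta\}$. The remaining times have measure at most $\eta$ and contribute at most $2\eta\E_0$. Letting $\Lambda\to\infty$ and then $\eta\to0$, we see that the right side of \eqref{tail} tends to zero uniformly in $\e$.

Hence $\iint|v|^2f^\e(t)\to\iint|v|^2f(t)$ for every $t$, and the modulated energies converge for $t=0$ and for almost every $t$. By lower semicontinuity of the dissipation, \eqref{en} holds between any two such times. Defining $\E$ at the other times by limits from the right gives (4). \qed

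\section{Large-time behavior}\label{S4}

In this section $(f,u)$ is any admissible pair. By \eqref{rho}, $\E(t)>0$ for all $t$.

\subsection{Modulated energy estimate}
Let $z:=v-u_c$. Since $\iint vf=-u_c$,
\begin{equation}\label{K}
\iint|z|^2f=\iint|v|^2f+(2+M)|u_c|^2\ge2\E-\|w\|_2^2\ge0.
\end{equation}
For $\eta\in(0,\frac14]$ define
\[
B_\eta(t):=\iint_{|w|>\eta|z|}|z|^2f.
\]
This measures the energy of the particles which the fluid may shield from friction. All the other particles satisfy $|u-v|^2=|w-z|^2\ge(1-2\eta)|z|^2$. Therefore, for almost every $t$,
\begin{equation}\label{coer}
\D+B_\eta\ge\mu\|Du\|_p^p+(1-2\eta)\big(2\E-\|w\|_2^2\big).
\end{equation}

Fix $s\ge0$ and set
\[
I:=[s,s+1],\qquad E:=\E(s),\qquad Z(s):=N_0e^{3s}\E(s)^b,\qquad G:=\{t\in I:\mu\|Du(t)\|_p^p\le E/\eta\}.
\]
By \eqref{en} and \eqref{Linf}, hypothesis \eqref{H} holds with $N=N_0e^{3(s+1)}$. Moreover,
\begin{equation}\label{good}
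|I\setminus G|\le\eta,\qquad\|w\|_q+\|\nabla w\|_p\le W:=C(E/\eta)^{1/p}\quad\text{on }G.
\end{equation}

\begin{lemma}\label{LB}
We have $\displaystyle\int_GB_\eta\le C\big(\eta+\eta^{-A}(1+E)^2Z(s)\big)E$.
\end{lemma}

\begin{proof}
Let $\Lambda:=E^{1/3}+3E^{1/2}$, so that $\Lambda\ge2|u_c|$ on $I$. Since $\frac1p-\frac13=\frac1q$,
\begin{equation}\label{scale}
\big(W/E^{1/3}\big)^q=C\eta^{-q/p}E.
\end{equation}

For $|v|>\Lambda$ we have $\frac12|v|\le|z|\le\frac32|v|$. Apply Proposition \ref{Pfast} with $\eta/2$ in place of $\eta$. The right side of \eqref{fast} only increases when $\Lambda$ is replaced by $E^{1/3}$. By \eqref{scale}, these velocities contribute at most
\[
C\eta E+C\eta^{-A}N\big(E^{8/3}+E^{11/3}\big).
\]

For $|v|\le\Lambda$ we use only $f\le N$. With $m:=\min\{q,5\}$, the contribution at a time $t\in G$ is at most
\[
CN\int\min\{2\Lambda,|w|/\eta\}^5\,dx\le CN\Lambda^{5-m}(W/\eta)^m.
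\]
If $p\le\frac{15}8$, then $m=q$, and by \eqref{scale} this is at most $C\eta^{-A}N(1+E)E^{8/3}$. If $p>\frac{15}8$, then $m=5$, and it is at most $C\eta^{-A}NE^{5/p}$. Since $1+b=\min\{\frac83,\frac5p\}>\frac52$, all the powers of $E$ that multiply $N$ are bounded by $E^{1+b}(1+E)^2$.
\end{proof}

We deduce a criterion which needs to be checked at one time only.

\begin{proposition}\label{Pcrit}
Let $Y(s):=\E(s)^{\frac2p-1}+Z(s)$. There is $\e_0=\e_0(p,\mu)\in(0,1)$ such that $Y(s)\le\e_0$ implies
\[
\E(t)\le C\E(s)e^{-2(t-s)}\qquad\text{for all }t\ge s.
\]
\end{proposition}

\begin{proof}
By \eqref{coer} and \eqref{good}, $2\E-\D\le4\eta E+W^2+B_\eta$ on $G$. On $I\setminus G$ we use $2\E-\D\le2E$. Inequality \eqref{en} says that $d\E\le-\D\,dt$ as measures. Hence
\begin{equation}\label{onestep}
e^2\E(s+1)-E\le\int_Ie^{2(t-s)}(2\E-\D)\,dt\le C\eta E+C(E/\eta)^{2/p}+e^2\int_GB_\eta.
\end{equation}
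If $Y(s)\le\e_0$, then $E\le1$, and Lemma \ref{LB} bounds the right side by $C(\eta+\eta^{-A}Y(s))E$. Choose $\eta=Y(s)^\gamma$ with $\gamma=\frac1{A+1}$, which is allowed for small $\e_0$. This gives
\begin{equation}\label{rec}
\E(s+1)\le e^{-2}\big(1+CY(s)^\gamma\big)\E(s).
\end{equation}
It follows that
\[
Y(s+1)\le\max\{e^{2-4/p},e^{3-2b}\}\,(1+C\e_0^\gamma)^2\,Y(s).
\]
Both numbers in the maximum are less than $1$, because $p<2$. For small $\e_0$ we get $Y(s+1)\le\vartheta Y(s)$ with $\vartheta=\vartheta(p,\mu)<1$. By induction, $Y(s+n)\le\vartheta^n\e_0$ and \eqref{rec} holds at every time $s+n$. The product $\prod_n(1+C\vartheta^{n\gamma})$ converges and $\E$ is nonincreasing, so the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\subsubsection{The decay rate}
Define $E_*$ by $E_*^{2/p-1}=\e_0/2$. We claim that there are $c_1,c_2>0$ such that
\begin{equation}\label{drop}
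E=\E(s)\ge E_*\ \text{ and }\ (1+E)^{A+3}Z(s)\le c_1\quad\Longrightarrow\quad\E(s+1)\le E-c_2E^{p/2}.
\end{equation}
This is clear if $\E(s+1)\le E/2$. Otherwise $\E\ge E/2\ge E_*/2$ on $I$. Distinguishing in \eqref{coer} whether $\|w\|_2^2\ge\E$ or not, we find
\[
\D+B_\eta\ge c\min\{\E,\E^{p/2}\}\ge cE^{p/2}.
\]
Integrate over $G$, which has measure at least $\frac34$, and use Lemma \ref{LB}:
\[
E-\E(s+1)\ge cE^{p/2}-C\eta E-C\eta^{-A}(1+E)^2Z(s)E.
\]
Take $\eta=c_3(1+E)^{p/2-1}$ with $c_3$ small, and then take $c_1$ small. This proves \eqref{drop}.

By concavity, the conclusion of \eqref{drop} lowers $\E^{1-p/2}$ by at least $c_2(1-\frac p2)$. Let $n_*$ be the least integer such that $n_*c_2(1-\frac p2)>\E_0^{1-p/2}$. If $C_*$ is large, then \eqref{small} gives, for all $n\le n_*$,
\[
(1+\E(n))^{A+3}Z(n)\le(1+\E_0)^{A+3}e^{3n_*}N_0\E_0^b\le\min\{c_1,\e_0/2\}.
\]
Thus \eqref{drop} forces $\E(n)<E_*$ for some $n\le n_*$, and then $Y(n)\le\e_0$. Proposition \ref{Pcrit} and the monotonicity of $\E$ give
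\[
\E(t)\le Ce^{2n_*}\E_0e^{-2t}\le\Gamma_0\E_0e^{-2t},\qquad t\ge0,
\]
after enlarging $C_*$ if necessary. The other assertions of (i) follow from \eqref{rho}.

\subsubsection{The asymptotic profile}\label{prof}
Here we assume only that $\E(t)\le Ce^{-2t}$. The constants $C$ and $\delta>0$ may depend on the pair and may change from line to line. As before, $I=[s,s+1]$.

\step{Step 1: Convergence in $L^1$}
By \eqref{rho}, $\rho$ is bounded in $L^{5/3}$. Since $q>\frac52$, we have $\int\rho|w|\le C\|Du\|_p$. Thus \eqref{en} gives
\begin{equation}\label{wdec}
\int_I\Big(\|w\|_{W^{1,p}}+\int\rho|w|\Big)\le Ce^{-2s/p},\qquad\text{with }\frac2p>1.
\end{equation}
By \eqref{mom}, the mean velocity $u_c=-\iint vf$ solves $u_c'=-(1+M)u_c-\int\rho w$. Since $M>0$, it follows that
\begin{equation}\label{ucdec}
|u_c(t)|\le Ce^{-(1+\delta)t}.
\end{equation}
Therefore
\[
\int_0^\infty e^t\Big(\|u\|_{W^{1,p}}+\int\rho|u|\Big)dt<\infty.
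\]
In the variables \eqref{resc}, this says that $F\in L^1(0,1;W^{1,p})$ and that $g|F|$ is integrable up to $\sigma=1$. Lemma \ref{LDL} with $S=1$ shows that $g$ converges in $L^1$, as $t\to\infty$, to a function $g_\infty$ equimeasurable with $f_0$.

\step{Step 2: The exchange of energy}
Take $\eta=\frac14e^{-\delta s}$, with $\delta$ small. We have $Z(s)\le Ce^{-(2b-3)s}$, and $\iint|z|^2f\le Ce^{-2s}$ on $I$. Lemma \ref{LB} and $|I\setminus G|\le\eta$ then give $\int_IB_\eta\le Ce^{-(2+\delta)s}$. Since $w-z=u-v$,
\[
|z||w|\le\eta|z|^2+\big(|z|^2+|z||u-v|\big)\one_{|w|>\eta|z|}.
\]
The Cauchy--Schwarz inequality and \eqref{en} yield $\int_I\iint|z||w|f\le Ce^{-(2+\delta)s}$. Combining this with \eqref{wdec}, \eqref{ucdec} and $|v||u|\le(|z|+|u_c|)(|w|+|u_c|)$, we obtain
\begin{equation}\label{exch}
\int_I\iint|v||u|f\le Ce^{-(2+\delta)s}.
\end{equation}

\step{Step 3: Second moments}
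Test \eqref{geq} with $\Phi_\Lambda(\xi)=(|\xi|-\Lambda)_+^2$, using a cutoff as for \eqref{mom}. This gives
\[
\sup_t\iint\Phi_\Lambda g\le\iint\Phi_\Lambda f_0+2\int_0^\infty e^{2t}\iint_{e^t|v|>\Lambda}|v||u|f\,dt.
\]
By \eqref{exch} and dominated convergence, the right side tends to zero as $\Lambda\to\infty$. Hence $g\to g_\infty$ in $L^1((1+|\xi|^2)\,dxd\xi)$. Since $\rho=\int g\,d\xi$ and $|g-g_\infty|\le N_0$, inequality \eqref{interp} gives the convergence of $\rho$ in $L^{5/3}$.

\step{Step 4: The fluid}
We have
\[
\int_I\|w\|_2^2\le(2\E(s))^{1-p/2}\int_I\|w\|_2^p\le Ce^{-(4-p)s}.
\]
Together with \eqref{ucdec}, this gives $\int_I\|u\|_2^2\le Ce^{-(2+\delta)s}$. Subtracting \eqref{mom} with $\Phi=|v|^2/2$ from \eqref{en}, we find for almost all $s<t$
\[
\|u(t)\|_2^2\le\|u(s)\|_2^2+2\int_s^t\iint|v||u|f.
\]
Average over $s\in[t-1,t]$ and use \eqref{exch}. The result is $\|u(t)\|_2^2\le Ce^{-(2+\delta)t}$ for almost every $t$. By Step 3, $e^{2t}\E(t)\to\frac12\iint|\xi|^2g_\infty$ along a set of times of full measure, and hence along all times because $\E$ is monotone. This proves (ii). \qed

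\subsection{Proof of Theorem \ref{T3}}
If $Y(s)\le\e_0$ for some $s$, then Proposition \ref{Pcrit}, estimate \eqref{rho} and Section \ref{prof} give (A). Otherwise, at every time one of the two terms of $Y$ exceeds $\e_0/2$, which is (B). The two cases exclude each other because $3/b<2$.

Assume now that $\rho$ is bounded in $L^{3p/(5p-6)}$, and let the constants depend on this bound. This exponent is conjugate to $q/2$, so $\int\rho|w|^2\le C\|w\|_q^2$. By \eqref{K},
\[
2\E\le2\D+2\int\rho|w|^2+\|w\|_2^2\le C\big(\D+\D^{2/p}\big).
\]
Since $\D$ is integrable and $\E$ is monotone, $\E(t)\to0$.

On $G$ we have $B_\eta\le\eta^{-2}\int\rho|w|^2\le C\eta^{-2}(E/\eta)^{2/p}$. Insert this in \eqref{onestep}, whose derivation used no smallness, and take $\eta$ to be a small power of $E$. For large $s$ and some $\gamma'>0$ we get
\[
\E(s+1)\le e^{-2}\big(1+C\E(s)^{\gamma'}\big)\E(s).
\]
This implies geometric decay. The product of the correction factors therefore converges, so $e^{2t}\E(t)$ is bounded and (A) holds. The converse for $p\ge\frac{15}8$ follows from $\frac{3p}{5p-6}\le\frac53$. \qed

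\section{Optimality of the smallness condition}\label{S5}

We prove Theorem \ref{T4}. An oscillating strain makes a cluster of particles collapse so quickly that it loses only part of its velocity. The confinement mechanism is that of the Paul trap \cite{Paul}.

\step{Step 1: A contracting strain}
Let $S(t):=\omega\cos(\omega t)\operatorname{diag}(1,1,-2)$. We claim that for a large fixed $\omega$ there are $\kappa>0$ and $C_0\ge1$ such that all solutions of $y''+y'=S(t)y$ satisfy
\begin{equation}\label{trap}
|y(t)|+|y'(t)|\le C_0e^{-\kappa t}\big(|y(0)|+|y'(0)|\big).
\end{equation}
Consider one component, with diagonal entry $k\in\{1,-2\}$, and put $\zeta:=y'-k\sin(\omega t)y$. Then
\[
y'=\zeta+k\sin(\omega t)y,\qquad\zeta'=-(1+k\sin\omega t)\big(\zeta+k\sin(\omega t)y\big).
\]
The monodromy matrix over one period is
\[
\mathrm{Id}+\frac{2\pi}\omega\begin{pmatrix}0&1\\-k^2/2&-1\end{pmatrix}+O(\omega^{-2}).
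\]
The eigenvalues of the displayed $2\times2$ matrix have real part $-\frac12$. So the monodromy has spectral radius less than $1$ for large $\omega$, which proves \eqref{trap}.

\step{Step 2: The pair}
Let $L\ge1$ and $r_0\in(0,\frac14)$. The constants below do not depend on these two parameters. Put
\[
M:=r_0,\qquad r(t):=r_0e^{-\kappa t},\qquad\beta(t):=(r/r_0)^{3-p},\qquad a:=\min\Big\{\frac18,\frac{\kappa(3-p)}2\Big\}.
\]
Define $V$ and $X$ by
\[
V'=-aLr_0\beta,\quad V(0)=Lr_0,\qquad X'=Ve_1,\quad X(0)=0.
\]
Then $Lr_0/2\le V\le Lr_0$. Let $\chi$ be a smooth cutoff equal to $1$ on the unit ball and supported in the ball of radius $2$. With $y:=x-X(t)$ and $U:=(1+M)V+V'$, set
\[
u:=-MVe_1+w,\qquad w:=\operatorname{curl}\Big[\chi(y/r)\Big(\frac U2\,e_1\times y+\frac13(Sy)\times y\Big)\Big].
\]
The field $w$ is divergence-free and has mean zero. Since $S$ is traceless, $u=(V+V')e_1+Sy$ for $|y|\le r$.

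Fix a smooth even probability density $\bar f$ supported in $\{|y|+|y'|\le1/C_0\}$. Let $f$ solve the kinetic equation with
\[
f_0(x,v):=Mr_0^{-6}\bar f\Big(\frac x{r_0},\frac{v-V(0)e_1}{r_0}\Big).
\]
As long as $|y|\le r$, the characteristics satisfy $y''+y'=Sy$, where $y'=v-Ve_1$. By \eqref{trap}, those issued from the support of $f_0$ satisfy $|y|+|y'|\le r$ for all time. By evenness, $\iint vf=MVe_1$. The total momentum is therefore identically zero.

\step{Step 3: The energy inequality}
We have
\[
\E=\frac12M(1+M)V^2+\frac12\iint|v-Ve_1|^2f+\frac12\|w\|_2^2.
\]
The derivative of the first term is at most $-\frac12aL^2r_0^3\beta$. That of the second is at most $CMr^2\le Cr_0^3\beta$, because $3-p<2$.

Next, $w=Uw_0(y/r)+r\cos(\omega t)w_1(y/r)$ for fixed smooth fields $w_0,w_1$ with compact support, and $|U|+|U'|\le CLr_0$. Hence
\[
\|w\|_2^2+\Big|\frac d{dt}\|w\|_2^2\Big|\le CL^2r_0^5\beta,\qquad\|Du\|_p^p\le CL^pr_0^3\beta.
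\]
On the support of $f$ we have $u-v=V'e_1+Sy-y'$, so
\[
\iint|u-v|^2f\le(2a^2L^2+C)r_0^3\beta.
\]
Since $a\le\frac18$, these estimates add up to
\[
\E'+\D\le\Big(-\frac a4L^2+CL^p+CL^2r_0^2\Big)r_0^3\beta.
\]
As $p<2$, we can fix $L$ so that the right side is negative for all small $r_0$. The pair is then admissible. Finally,
\[
N_0\le Cr_0^{-5},\qquad\E_0\le CL^2r_0^3,\qquad\E(t)\ge\frac18L^2r_0^3\quad\text{for all }t\ge0.
\]
Letting $r_0\to0$ proves Theorem \ref{T4}. \qed

\appendix
\section{Identification of the viscous stress}\label{app}

We use the following consequence of the solenoidal Lipschitz truncation of Breit, Diening and Schwarzacher.

\begin{proposition}[{\cite[Theorem 2.2 and Corollary 2.4]{BDS}}]
Let $p>\frac65$ and $1<\sigma<\min\{p,p'\}$, and let $Q=I_0\times B_0\subset\R\times\R^3$ be a cylinder. Let $z_m$ be divergence-free and bounded in $L^\infty(I_0;L^\sigma(B_0))$, with $z_m\rightharpoonup0$ in $L^p(I_0;W^{1,p}(B_0))$ and $z_m\to0$ in $L^\sigma(Q)$. Assume that
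\[
\pa_tz_m=\dv(G_m+H_m)
\]
against divergence-free test functions in $Q$, where $G_m\rightharpoonup0$ in $L^{p'}(Q)$ and $H_m\to0$ in $L^\sigma(Q)$. Let $\zeta\in C_c^\infty(\frac16Q)$ satisfy $\one_{\frac18Q}\le\zeta\le1$, and let $\mathcal K\in L^{p'}(Q)$. Then for all large $k$ there are sets $O_{m,k}$ such that
\[
\limsup_{m\to\infty}|O_{m,k}|\le C2^{-k},\qquad
\limsup_{m\to\infty}\Big|\int_{Q\setminus O_{m,k}}\zeta\,(G_m+\mathcal K):\nabla z_m\Big|\le C2^{-k/p},
\]
with $C$ independent of $k$.
\end{proposition}

Return to Step 2 of the proof of Theorem \ref{T1}, and let $\bar\tau$ be a weak limit of $\tau(Du^\e)$ in $L^{p'}$. Take $\sigma=\frac{11}{10}$, which is less than $\frac{5p}6$ and $\frac43$. By Lemma \ref{Lcomp}, on any cylinder $Q$ we can write $\mathcal F^\e-\mathcal F=\dv\mathcal R_\e$ with $\mathcal R_\e\to0$ in $L^\sigma(Q)$. The proposition applies to
\begin{gather*}
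z_\e=u^\e-u,\qquad G_\e=\tau(Du^\e)-\bar\tau,\qquad\mathcal K=\bar\tau-\tau(Du),\\
H_\e=\e|Du^\e|^2Du^\e-u^\e\otimes u^\e+u\otimes u+\mathcal R_\e.
\end{gather*}
The functions
\[
d_\e:=(G_\e+\mathcal K):\nabla z_\e=\big(\tau(Du^\e)-\tau(Du)\big):(Du^\e-Du)
\]
are nonnegative and bounded in $L^1$. Applying the Cauchy--Schwarz inequality on $O_{\e,k}$ and on its complement gives
\[
\limsup_{\e\to0}\int_Q\zeta\,d_\e^{1/2}\le C2^{-k/2}+C2^{-k/(2p)}.
\]
Let $k\to\infty$, and cover space-time by countably many cylinders $\frac18Q$. Along a subsequence, $d_\e\to0$ almost everywhere. The elementary inequality
\[
d_\e\ge c\,(|Du^\e|+|Du|)^{p-2}|Du^\e-Du|^2
\]
then shows that $Du^\e\to Du$ almost everywhere. Hence $\bar\tau=\tau(Du)$.

\begin{thebibliography}{99}

\bibitem{BEH} A. Baradat, L. Ertzbischoff and D. Han-Kwan, Multiphasic formulation of Vlasov equations and applications, arXiv:2609.12659.

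\bibitem{BD} C. Bardos and P. Degond, Global existence for the Vlasov--Poisson equation in 3 space variables with small initial data, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 2 (1985), 101--118.

\bibitem{Bou} J. Bourgain, Besicovitch type maximal operators and applications to Fourier analysis, Geom. Funct. Anal. 1 (1991), 147--187.

\bibitem{BDS} D. Breit, L. Diening and S. Schwarzacher, Solenoidal Lipschitz truncation for parabolic PDEs, Math. Models Methods Appl. Sci. 23 (2013), 2671--2700.

\bibitem{CP} F. Castella and B. Perthame, Estimations de Strichartz pour les \'equations de transport cin\'etique, C. R. Acad. Sci. Paris S\'er. I 322 (1996), 535--540.

\bibitem{CJW} Y.-P. Choi, J. Jung and A. Wr\'oblewska-Kami\'nska, Coupled Vlasov and non-Newtonian fluid dynamics: existence and large-time behavior, arXiv:2508.15460.

\bibitem{CK} Y.-P. Choi and B. Kwon, Global well-posedness and large-time behavior for the inhomogeneous Vlasov--Navier--Stokes equations, Nonlinearity 28 (2015), 3309--3336.

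\bibitem{Dan} R. Danchin, Fujita--Kato solutions and optimal time decay for the Vlasov--Navier--Stokes system in the whole space, arXiv:2405.09937.

\bibitem{DS} R. Danchin and L.-Y. Shou, Large-time asymptotics of periodic two-dimensional Vlasov--Navier--Stokes flows, arXiv:2504.11288.

\bibitem{DRW} L. Diening, M. R\r{u}\v{z}i\v{c}ka and J. Wolf, Existence of weak solutions for unsteady motions of generalized Newtonian fluids, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 9 (2010), 1--46.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.

\bibitem{HKKP} S.-Y. Ha, H. K. Kim, J.-M. Kim and J. Park, On the global existence of weak solutions for the Cucker--Smale--Navier--Stokes system with shear thickening, Sci. China Math. 61 (2018), 2033--2052.

\bibitem{Han} D. Han-Kwan, Large-time behavior of small-data solutions to the Vlasov--Navier--Stokes system on the whole space, Probab. Math. Phys. 3 (2022), 35--67.

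\bibitem{HMM} D. Han-Kwan, A. Moussa and I. Moyano, Large time behavior of the Vlasov--Navier--Stokes system on the torus, Arch. Ration. Mech. Anal. 236 (2020), 1273--1323.

\bibitem{JK} J. Jung and S. Kim, Global-in-time dynamics of the pressureless Euler/incompressible non-Newtonian equations, arXiv:2611.16319.

\bibitem{MPP} P. B. Mucha, J. Peszek and M. Pokorn\'y, Flocking particles in a non-Newtonian shear thickening fluid, Nonlinearity 31 (2018), 2703--2725.

\bibitem{Paul} W. Paul, Electromagnetic traps for charged and neutral particles, Rev. Mod. Phys. 62 (1990), 531--540.

\bibitem{SY} Y. Su and L. Yao, Large time behavior of weak solutions to the inhomogeneous Navier--Stokes--Vlasov equations on the three-dimensional torus, arXiv:2612.45772.

\bibitem{Woz} J. Wo\'znicki, Vlasov equation coupled with non-Newtonian fluids with discontinuous-in-time stress tensor, arXiv:2509.04110.

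\end{thebibliography}

\end{document}
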